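\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cp}{\mathbin{\genfrac{}{}{0pt}{}{}{+}}}
\newcommand{\KK}{\mathop{\mathbf{K}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Leighton's conjecture for polynomial numerators]
{Leighton's Conjecture Fails for Continued Fractions with Polynomial Numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{continued fractions, C-fractions, Leighton's conjecture, natural boundary, meromorphic continuation}
\subjclass[2020]{Primary: 30B70. Secondary: 30B40, 30E10, 40A15.}

\begin{abstract}
Leighton conjectured that a C-fraction with numerators $a_nz^{\alpha_n}$, where
$\alpha_n\to\infty$ and $|a_n|^{1/\alpha_n}\to1$, has the unit circle as its
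natural boundary. Gonchar proved this for nondecreasing exponents, and Buslaev
carried the problem over to polynomial numerators with a limit distribution of
zeros. We show that for polynomial numerators the conjecture is false. In our
example the numerators differ from $a_nz^{\alpha_n}$ by superexponentially small
polynomials of lower degree, and the limit is meromorphic in the whole plane
except at $z=1$. The example is extremal in two ways. There is always at least
one singular point on the circle. Also, the hypotheses hold in the example at the
rate $O(1/\log n)$, while the rate $o(1/\log n)$ forces a natural boundary. The
case of exact monomials is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Write $[m]=1+y+\cdots+y^{m-1}$. The three identities
\begin{equation}\label{three}
1-[m+1]=-y[m],\qquad [m+1]-[m]=y^m,\qquad [m]-1=y[m-1]
\end{equation}
combine to give
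\[
\frac1{[m+1]}=1+\frac{-y}{1}\cp\frac{y^m}{1}\cp\frac{y}{1/[m-1]}.
\]
By iteration, for odd $N\ge3$,
\begin{equation}\label{block}
\frac1{[N]}=1+\frac{-y}{1}\cp\frac{y^{N-1}}{1}\cp\frac y1\cp
\frac{-y}{1}\cp\frac{y^{N-3}}{1}\cp\frac y1\cp\cdots\cp
\frac{-y}{1}\cp\frac{y^{2}}{1}\cp\frac y1 .
\end{equation}
The function on the left has degree $N-1$, but the exponents on the right add up
to about $N^2/4$. A continued fraction can therefore be much longer than the
function it represents would suggest. We use this discrepancy to remove a natural
boundary.

Leighton and Scott \cite{LS} showed that every power series with constant term $1$
has an expansion, finite or infinite, as a \emph{C-fraction}
\begin{equation}\label{cfrac}
1+\KK_{n=1}^\infty\frac{a_nz^{\alpha_n}}{1},\qquad a_n\ne0,\quad\alpha_n\in\mathbb Z^+ .
\end{equation}
If $\alpha_n\to\infty$ and $|a_n|^{1/\alpha_n}\to1$, then \eqref{cfrac} converges in
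the unit disc $\D$ to a meromorphic function. Call a point of the unit circle
\emph{singular} if this function has no meromorphic continuation to a
neighborhood of the point. Leighton's conjecture, an analogue of the gap theorems
for power series, says that every point of the circle is singular. The best known
result on it is the following.

\begin{theorem}[Gonchar \cite{G}]\label{gonchar}
Leighton's conjecture holds when the sequence $\alpha_n$ is nondecreasing.
\end{theorem}

Buslaev \cite{B16,B18} extended this theorem to a wider class of continued
fractions. In \cite{B18} the monomials $z^{\alpha_n}$ are replaced by polynomials
whose degrees tend to infinity and whose zeros have a limit distribution. The
question we answer is whether the conjecture holds in this setting with no
monotonicity of the degrees. It is enough to look at the polynomials closest to
monomials, those whose zeros all tend to the origin.

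\medskip
{\bf Definition.} Let $c_n(z)$ be a polynomial of degree $\alpha_n\ge1$ with leading
coefficient $a_n$, let $r_n$ be the largest modulus of its zeros, and put
\[
\gamma_n=r_n+\frac{1+\bigl|\log|a_n|\bigr|}{\alpha_n}.
\]
We call
\begin{equation}\label{leighton}
1+\KK_{n=1}^\infty\frac{c_n(z)}{1}
\end{equation}
a \emph{Leighton fraction} if $\gamma_n\to0$. Equivalently, $\alpha_n\to\infty$,
$|a_n|^{1/\alpha_n}\to1$ and $r_n\to0$.
\medskip

Our main result, Theorem \ref{main}, gives a Leighton fraction whose limit is
meromorphic in $\mathbb C\setminus\{1\}$. So the answer to the question is no. The
numerators of the example are extremely close to monomials, but they are not
monomials. Thus the conjecture for polynomial numerators is disproved, while
Leighton's original case $r_n=0$ remains open.

The example is assembled from blocks \eqref{block} with $y=(z/\rho)^b$, where $N$
and $b$ increase from block to block and $\rho$ decreases slowly to $1$. To make
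one block lead into the next, the function has to be changed by a term that
starts at order about $bN^2/4$. Because the next block lives on a smaller circle,
this term can be imitated by a rational function that is tiny outside a small
disc near $z=1$. The error of the imitation is absorbed by the lower coefficients
of the numerators.

Section 2 proves that \eqref{block} is stable under perturbation, in norms suited
to two radii at once. Section 3 supplies the rational functions. Section 4 states
and proves the main theorem. Section 5 shows that the example is extremal: every
Leighton fraction has a singular point, and all points are singular if
$\gamma_n=o(1/\log n)$. That section ends with a comparison with earlier work.

\medskip
{\bf Remarks and notation:}

(i) Put
\[
M(c)=\begin{pmatrix}1&c\\1&0\end{pmatrix}.
\]
The recurrence $R_{n-1}=R_n+c_nR_{n+1}$ is the same as
$(R_{n-1},R_n)^{\sf T}=M(c_n)(R_n,R_{n+1})^{\sf T}$. The $n$th approximant of
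\eqref{leighton} is $P_n/Q_n$, where
$(P_n,Q_n)^{\sf T}=M(c_1)\cdots M(c_n)(1,1)^{\sf T}$.

(ii) For a power series $u=\sum u_k\zeta^k$ we write $|u|_r=\sum|u_k|r^k$. This is a
Banach algebra norm, and it dominates the maximum of $|u|$ on $|\zeta|\le r$.

(iii) Matrices over a commutative Banach algebra carry the maximum row sum norm.
The matrix $J=M(0)$ is idempotent and has norm $1$. Expanding the product gives
\begin{equation}\label{wed}
\|M(c_1)\cdots M(c_n)-J\|\le\prod_{k=1}^n(1+\|c_k\|)-1 .
\end{equation}
This is a form of Wedderburn's estimate for matrix products; see
\cite[Section 2]{BM}.

\section{Perturbations of a terminating continued fraction}

Fix $\theta\in(0,1]$. For an integer $T\ge0$, let $X_T$ be the Banach space of power
series in $\zeta$ for which
\[
\|u\|_T=\sum_{k\ge0}|u_k|\,\theta^{\max(k-T,0)}
\]
is finite. This norm measures the first $T$ coefficients on the circle of radius
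$1$ and the later ones on the circle of radius $\theta$. In particular
$\|u\|_0=|u|_\theta$. Comparison of the weights shows that
\begin{equation}\label{norms1}
|u|_\theta\le\|u\|_T\le|u|_1,\qquad
\|u\|_T\le\theta^{-T/2}|u|_{\sqrt\theta},\qquad
\|uv\|_T\le|u|_1\|v\|_T,
\end{equation}
and that for integers $\alpha\ge0$,
\begin{equation}\label{norms2}
\|u\|_T\le\|u\|_{T+\alpha}\le\theta^{-\alpha}\|u\|_T,\qquad
\|\zeta^\alpha u\|_{T+\alpha}=\|u\|_T .
\end{equation}

One step of a C-fraction expansion is a division by a power of $\zeta$. The
following lemma is the perturbed version of that step.

\begin{lemma}\label{division}
Let $\alpha\ge1$ and $T\ge0$, and let $v$ be a polynomial with $v(0)=1$. Let $L$ be an
upper bound for $|v|_1$ and for the sum of the moduli of the first $\alpha$ Taylor
coefficients of $1/v$. If $\|E\|_{T+\alpha}\le\theta^\alpha/(36L^4)$, then there are a
polynomial $d$ of degree less than $\alpha$ and a series $E'\in X_T$ such that
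\begin{equation}\label{factor}
\zeta^\alpha v+E=(\zeta^\alpha+d)(v+E').
\end{equation}
If pairs are normed by $|d|_1+\|E'\|_T$, the map $E\mapsto(d,E')$ sends $0$ to $0$ and
has Lipschitz constant $6L^2$.
\end{lemma}

\begin{proof}
The linear map $\mathcal L(d,E')=dv+\zeta^\alpha E'$ is a bijection from the space of
pairs onto $X_{T+\alpha}$. Indeed, $\mathcal L(d,E')=w$ means that $d$ consists of the
first $\alpha$ terms of $w/v$ and that $E'=(w-dv)/\zeta^\alpha$. Hence
$|d|_1\le L\|w\|_{T+\alpha}$ and $\|E'\|_T\le(1+L^2)\|w\|_{T+\alpha}$, so
$\|\mathcal L^{-1}\|\le3L^2$.

Equation \eqref{factor} says that $(d,E')$ is a fixed point of
\[
(d,E')\mapsto\mathcal L^{-1}(E-dE').
\]
By \eqref{norms1} and \eqref{norms2},
$\|dE'\|_{T+\alpha}\le\theta^{-\alpha}|d|_1\|E'\|_T$. On the ball of radius
$\theta^\alpha/(6L^2)$ the map is therefore a contraction with constant $1/2$. It sends
this ball into itself, because $\|\mathcal L^{-1}E\|$ is at most half the radius. The
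contraction principle gives the fixed point, and the fixed point depends on $E$
with Lipschitz constant $2\|\mathcal L^{-1}\|$.
\end{proof}

Now let $b\ge1$, let $N=2h+1\ge3$, and put $y=\zeta^b$. Denote the numerators in
\eqref{block} by $c_1^0,\dots,c_\nu^0$ and their degrees in $\zeta$ by
$\alpha_1,\dots,\alpha_\nu$. Then $b\le\alpha_k\le bN$, and
\[
\nu=3h,\qquad S:=\alpha_1+\cdots+\alpha_\nu=bh(h+3).
\]
Put
\begin{equation}\label{Lambda}
\Lambda=(12N^2)^\nu,\qquad\eta=\frac{(\theta/4)^{bN}}{72N^4\Lambda}.
\end{equation}
The point of the next proposition is that $\log\Lambda$ and $\log(1/\eta)$ are nearly
linear in $N$, although $S$ is quadratic.

\begin{proposition}\label{stable}
Let $1/2\le\theta\le1$. For every $E$ with $\|E\|_S\le\eta$ there are polynomials
$c_1^E,\dots,c_\nu^E$ and a vector $Y^E=(Y_0^E,Y_1^E)^{\sf T}$ with entries in $X_0$ such
that
\begin{equation}\label{blockfactor}
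\begin{pmatrix}1\\ [N]+E\end{pmatrix}=M(c_1^E)\cdots M(c_\nu^E)\,Y^E ,
\end{equation}
and the following hold.

(i) The polynomial $c_k^E$ has leading term $c_k^0$, and all its zeros lie in
$|\zeta|<1/4$. Also $Y^0=(1,1)^{\sf T}$.

(ii) For $E$ and $\tilde E$ in this ball,
\[
|c_k^E-c_k^{\tilde E}|_1\le\Lambda\|E-\tilde E\|_S,\qquad
|Y_i^E-Y_i^{\tilde E}|_\theta\le\Lambda\|E-\tilde E\|_S .
\]

(iii) There is no other factorization \eqref{blockfactor} in which the polynomials
are as in (i) and the vector is holomorphic in $|\zeta|<1/2$.
\end{proposition}

\begin{proof}
Let $R_0^0,R_1^0,\dots,R_{\nu+1}^0$ be the sequence
\[
1,\ [N],\ [N-1],\ 1,\ [N-2],\ [N-3],\ 1,\ \dots,\ [3],\ [2],\ 1,\ 1 .
\]
By \eqref{three}, $R_{k-1}^0-R_k^0=c_k^0R_{k+1}^0$. For each $k$, either $R_{k+1}^0=1$, or
else $\alpha_k=b$ and $1/R^0_{k+1}=1+O(\zeta^b)$. So Lemma \ref{division} applies to
$v=R_{k+1}^0$ and $\alpha=\alpha_k$ with $L=N$.

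Put $T_k=S-\alpha_1-\cdots-\alpha_k$, $E_0=0$ and $E_1=E$. We construct
$R_k=R_k^0+E_k$ by induction. Suppose that $E_{k-1}$ and $E_k$ lie in $X_{T_{k-1}}$,
vanish for $E=0$, and depend on $E$ with Lipschitz constant $(12N^2)^{k-1}$. Then
\[
R_{k-1}-R_k=\pm\zeta^{\alpha_k}R_{k+1}^0+(E_{k-1}-E_k),
\]
and the last term has norm at most $2\Lambda\eta\le\theta^{\alpha_k}/(36N^4)$. Lemma
\ref{division} with $T=T_k$ gives $c_k^E$ and $E_{k+1}\in X_{T_k}$ such that
$R_{k-1}-R_k=c_k^ER_{k+1}$. They depend on $E$ with Lipschitz constant $(12N^2)^k$. By
\eqref{norms2} the same is true of $E_k$ as an element of $X_{T_k}$. This completes
the induction, and we set $Y^E=(R_\nu,R_{\nu+1})^{\sf T}$.

We have proved \eqref{blockfactor} and (ii). Since
$|c_k^E-c_k^0|_1\le\Lambda\eta<4^{-\alpha_k}$, the leading term of $c_k^E$ dominates the
others for $|\zeta|\ge1/4$. This gives (i).

For (iii), observe that $R_{k+1}$ has no zeros in $|\zeta|\le1/4$, since there
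$|R^0_{k+1}-1|\le1/3$ and $|E_{k+1}|\le\Lambda\eta<1/3$. A second factorization yields
holomorphic functions $\hat R_k$ with $\hat R_0=R_0$, $\hat R_1=R_1$ and
$\hat R_{k-1}-\hat R_k=\hat c_k\hat R_{k+1}$. If the two sequences agree up to the index
$k$, then $\hat c_k\hat R_{k+1}=c_k^ER_{k+1}$. Hence $\hat c_k$ divides $c_k^E$. As the
leading terms are equal, $\hat c_k=c_k^E$, and so $\hat R_{k+1}=R_{k+1}$.
\end{proof}

\section{Approximation by rational functions with one pole}

The norm $\|\cdot\|_S$ changes its radius at the index $S$. The next proposition says
that a series concentrated near that index is very close, in this norm, to a
rational function that is very small outside a little disc.

\begin{proposition}\label{runge}
Let $0<\eps\le1/4$, $\theta=e^{-\eps}$ and $\Delta=\{\zeta:|\zeta-1|<2\eps\}$. Let $S\ge1$ be
an integer, and suppose that $|u|_{\sqrt\theta}\le\theta^{S/2}$. Then there is a
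polynomial $\Pi$ in $1/(\zeta-1-\eps)$ such that
\[
\|\Pi-u\|_S+\sup_{\zeta\notin\Delta}|\Pi(\zeta)|\le
\frac{10}{\eps}\exp\Bigl(-\frac{\eps S}{4}\,e^{-20/\eps}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $p=1+\eps$ and $\Omega=\widehat{\mathbb C}\setminus\Delta$, and give
$X_S\oplus C(\Omega)$ the sum norm. We must bound the distance from $(u,0)$ to the
space of pairs $(\Pi,\Pi)$, where $\Pi$ runs over the span of the functions
$(\zeta-p)^{-i}$, $i\ge1$. By the Hahn--Banach theorem, this distance is the supremum
of $|\ell(u)|$ over the functionals $\ell$ on $X_S$ with the following properties:
$\|\ell\|\le1$, and there is a measure $\mu$ on $\Omega$ of total variation at most $1$
such that $\ell(\Pi)=\int\Pi\,d\mu$ for all these $\Pi$.

Fix such $\ell$ and $\mu$. The numbers $\ell_k=\ell(\zeta^k)$ satisfy
$|\ell_k|\le\theta^{\max(k-S,0)}$, so
\[
\Phi(w)=\ell\Bigl(\frac1{w-\zeta}\Bigr)=\sum_{k\ge0}\ell_kw^{-k-1}
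\]
is holomorphic for $|w|>\theta$. The function $\int(w-\zeta)^{-1}d\mu(\zeta)$ is
holomorphic in $\Delta$ and has the same Taylor series at $p$ as $\Phi$. The two
functions therefore agree on the connected set $\Delta\cap\{|w|>\theta\}$.

Now put
\[
F(w)=w^{S+1}\Phi(w)=\sum_{k\ge0}\ell_kw^{S-k}.
\]
On the annulus $\theta^{3/4}\le|w|\le\theta^{1/4}$ the $k$th term is at most
$\theta^{|k-S|/4}$ in modulus. Hence
\[
|F(w)|\le\frac{2}{1-e^{-\eps/4}}\le\frac9\eps .
\]
The segment $[\theta^{3/4},\theta^{1/4}]$ is at distance at least $\eps$ from $\Omega$. On
it the integral representation of $\Phi$ gives the much better bound
$|F|\le\theta^{S/4}/\eps$.

We carry this smallness around the annulus. Write
$w=\sqrt\theta\,e^{i(\xi_1+i\xi_2)}$. In the half-strip $\xi_1\ge0$, $|\xi_2|\le\eps/4$, the
function
\[
\log\Bigl|\frac{\eps F}{9}\Bigr|+
\frac{\eps S}{4}\,e^{-2\pi\xi_1/\eps}\cos\frac{2\pi\xi_2}{\eps}
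\]
is subharmonic, bounded above, and nonpositive on the boundary. It is therefore
nonpositive throughout. The same argument applies for $\xi_1\le0$. Taking $\xi_2=0$
and $|\xi_1|\le\pi$, and using $2\pi^2<20$, we get
\[
\max_{|w|=\sqrt\theta}|F(w)|\le B:=
\frac9\eps\exp\Bigl(-\frac{\eps S}{4}\,e^{-20/\eps}\Bigr).
\]
By Cauchy's estimate, $|\ell_k|\le B\theta^{(k-S)/2}$ for every $k$. Hence
$|\ell(u)|\le B\theta^{-S/2}|u|_{\sqrt\theta}\le B$. The distance is thus at most $B$,
which proves the proposition.
\end{proof}

\section{A Leighton fraction with one singular point}

We can now state the main result.

\begin{theorem}\label{main}
There is a Leighton fraction \eqref{leighton}, with numerators
$c_n(z)=a_nz^{\alpha_n}+d_n(z)$, where $a_n$ is real and $\deg d_n<\alpha_n$, that has the
following properties.

(i) The sum of the moduli of the coefficients of $d_n$ is at most
$\exp(-\alpha_n^{6/5})$, and $\gamma_n=O(1/\log n)$.

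(ii) The fraction converges uniformly on the closed unit disc. Its limit extends
from $\D$ to a function meromorphic in $\mathbb C\setminus\{1\}$.
\end{theorem}

The polynomials $d_n$, small as they are, are responsible for (ii).

\begin{corollary}\label{unstable}
The example can be chosen so that the C-fraction
$1+\KK(a_nz^{\alpha_n}/1)$, obtained by deleting the $d_n$, has the unit circle as its
natural boundary.
\end{corollary}

We first fix the parameters of one block. For a large odd integer $N$, let $b$ be
the least power of $2$ with $b\ge(\log N)^3$, and put
\[
\rho=\exp\Bigl(\frac{400}{\log N}\Bigr),\qquad\zeta=\frac z\rho,\qquad y=\zeta^b .
\]
Let $N'$ be the least odd integer with $N'\ge N^{4/3}$. Let $b'$, $\rho'$, $\zeta'$ and $y'$
be the quantities belonging to $N'$. Finally put
\[
\theta=\frac{\rho'}{\rho}=e^{-\eps},\qquad\text{so that}\qquad
\eps=\frac{100+o(1)}{\log N},\qquad\zeta'=\frac\zeta\theta .
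\]
Here and below $o(1)$ refers to $N\to\infty$. Norms are taken in the variable $\zeta$
unless we say otherwise.

\medskip
{\bf Definition.} A pair of power series $(G,H)$ is \emph{$N$-admissible} if
\[
|G-1|_1\le\frac12-\frac1N,\qquad\Bigl|\frac HG-[N]\Bigr|_1\le\exp(-N^{5/4}).
\]

The theorem is proved by repeated use of the following proposition.

\begin{proposition}\label{step}
Let $N$ be sufficiently large, let $\nu=3(N-1)/2$, and let $(G,H)$ be
$N$-admissible. Then there are an $N'$-admissible pair $(G',H')$, a polynomial $\Pi$
in $1/(\zeta-1-\eps)$, and polynomials $c_1,\dots,c_{\nu+1}$, such that:

(i) for $|z|<\rho'$,
\[
\begin{pmatrix}G\\ H+\Pi\end{pmatrix}
=M(c_1)\cdots M(c_{\nu+1})\begin{pmatrix}G'\\ H'\end{pmatrix};
\]

(ii) $|\Pi|\le\exp(-N^{7/4})$ wherever $|\zeta-1|\ge2\eps$;

(iii) $c_k=\pm(z/\rho)^{\alpha_k}+d_k(z)$, where $\deg d_k<\alpha_k$ and the sum of the
moduli of the coefficients of $d_k(z)$ is at most $\exp(-\alpha_k^{6/5})$;

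(iv) each $\alpha_k$ is a positive multiple of $b$, and $\sum_k\alpha_k\le bN^2$.
\end{proposition}

\begin{proof}
We use the notation of Section 2, and put
\[
\omega=\exp(-\tfrac12N^{5/4}),\qquad\delta=\exp(-N^{7/4}).
\]
Note that $S=N^{2+o(1)}$, while $\Lambda$, $1/\eta$ and $\theta^{-bN}$ are all at most
$\exp(N^{1+o(1)})$. The inequalities below hold for all $N$ beyond an absolute
constant.

\emph{Step 1: an exact passage to the next block.} Put $E=H/G-[N]$, so that
$|E|_1\le\omega^2$. Apply Proposition \ref{stable} with $1$ in place of $\theta$. We get
\[
\begin{pmatrix}1\\ [N]+E\end{pmatrix}=\mathcal TY,\qquad
\mathcal T=\begin{pmatrix}t_{11}&t_{12}\\ t_{21}&t_{22}\end{pmatrix}
=M(c_1^E)\cdots M(c_\nu^E),
\]
where $|c_k^E-c_k^0|_1$ and $|Y_i-1|_1$ are at most $\Lambda\omega^2$. It follows that
$|c_k^E|_{\sqrt\theta}\le(1+N^{-2})\theta^{\alpha_k/2}$. Since
$\theta^{b/2}\le\exp(-(\log N)^2)$, the sum of these norms over $k$ is $o(1)$. By
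\eqref{wed} and $\det M(c)=-c$,
\begin{equation}\label{Tbounds}
|t_{11}-1|_{\sqrt\theta}+|t_{12}|_{\sqrt\theta}=o(1),\qquad
|\det\mathcal T|_{\sqrt\theta}\le2\theta^{S/2}.
\end{equation}

The last numerator $c_{\nu+1}$ will have degree $D=2b'N'=N^{4/3+o(1)}$. Put
\[
v=1+y'+\cdots+(y')^{N'-1},\qquad\phi=\zeta^Dv .
\]
Since $|y'|_{\sqrt\theta}=\theta^{-b'/2}$, we have
$|\phi|_{\sqrt\theta}\le N'\theta^{D/4}\le\omega^2$. Define
\[
g=\frac{Y_0-(1+\phi)Y_1}{t_{12}+(1+\phi)t_{11}},\qquad
u=g\det\mathcal T,\qquad
Y^*=Y+g\begin{pmatrix}-t_{12}\\ t_{11}\end{pmatrix}.
\]
By \eqref{Tbounds} the denominator of $g$ is within $1/2$ of $1$ in the norm
$|\cdot|_{\sqrt\theta}$. Hence
\begin{equation}\label{ubound}
|g|_{\sqrt\theta}\le8\Lambda\omega^2,\qquad
|u|_{\sqrt\theta}\le16\Lambda\omega^2\theta^{S/2}.
\end{equation}
The definitions give directly
\begin{equation}\label{exact}
\begin{pmatrix}1\\ [N]+E+u\end{pmatrix}=\mathcal TY^*,\qquad
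Y_0^*=(1+\phi)Y_1^* .
\end{equation}

\emph{Step 2: replacing $u$ by a rational function.} By \eqref{ubound},
$|Gu|_{\sqrt\theta}\le\theta^{S/2}$. Also $\eps Se^{-20/\eps}=N^{9/5+o(1)}$. So Proposition
\ref{runge} gives a function $\Pi$ that satisfies (ii) and $\|\Pi-Gu\|_S\le\delta$. Put
\[
E^*=E+u,\qquad\tilde E=E+\Pi/G .
\]
From \eqref{norms1}, \eqref{ubound} and $|1/G|_1\le2$ we obtain
\[
\|\tilde E-E^*\|_S\le2\delta,\qquad
\|E^*\|_S,\ \|\tilde E\|_S\le18\Lambda\omega^2\le\eta .
\]
Now apply Proposition \ref{stable} with our value of $\theta$. By its part (iii) and
\eqref{exact}, $Y^{E^*}=Y^*$. Put $c_k=c_k^{\tilde E}$ for $k\le\nu$, and $Z=Y^{\tilde E}$.
Then
\begin{equation}\label{tilde}
\begin{pmatrix}G\\ H+\Pi\end{pmatrix}=M(c_1)\cdots M(c_\nu)\,GZ .
\end{equation}
Part (ii) of that proposition, used to compare $\tilde E$ with $0$ and with $E^*$,
gives
\begin{equation}\label{Zbounds}
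|c_k-c_k^0|_1\le\omega,\qquad|Z_i-1|_\theta\le\omega,\qquad
|Z_i-Y_i^*|_\theta\le2\Lambda\delta .
\end{equation}

\emph{Step 3: the last numerator.} By \eqref{exact} and \eqref{Zbounds},
$|Z_0/Z_1-1-\phi|_\theta\le12\Lambda\delta$. Pass to the variable $\zeta'$, in which
$|\cdot|_\theta$ becomes $|\cdot|_1$ and $\phi=\theta^D(\zeta')^Dv$. In that variable,
\[
\theta^{-D}\Bigl(\frac{Z_0}{Z_1}-1\Bigr)=(\zeta')^Dv+w,\qquad
|w|_1\le12\Lambda\delta\,\theta^{-D}\le\sqrt\delta .
\]
The first $D$ Taylor coefficients of $1/v=(1-y')/(1-(y')^{N'})$ have moduli adding up
to $4$. So Lemma \ref{division} applies in the variable $\zeta'$, with $1$ in place of
$\theta$ and with $L=N'$. It gives
\[
(\zeta')^Dv+w=\bigl((\zeta')^D+d\bigr)(v+E'),
\]
where $\deg d<D$ and, because $(N')^{5/4}=N^{5/3+o(1)}$,
\begin{equation}\label{last}
|d|_1+|E'|_1\le6(N')^2\sqrt\delta\le\exp\bigl(-(N')^{5/4}\bigr).
\end{equation}
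Define
\[
c_{\nu+1}=(z/\rho)^D+\theta^Dd,\qquad G'=GZ_1,\qquad H'=G'(v+E').
\]
Then $Z_0/Z_1=1+c_{\nu+1}(v+E')$, which says that
$GZ=M(c_{\nu+1})(G',H')^{\sf T}$. With \eqref{tilde} this proves (i).

The pair $(G',H')$ is $N'$-admissible, by \eqref{last} and because the norm of
$G'-1$ in the variable $\zeta'$ is at most
$\frac12-\frac1N+2\omega\le\frac12-\frac1{N'}$.

Since $\rho>\rho'>1$, the sum of the moduli of the coefficients of a polynomial in $z$
is at most its norm in $\zeta$ or in $\zeta'$. So (iii) follows from \eqref{Zbounds} and
\eqref{last}, as $(bN)^{6/5}\le\frac12N^{5/4}$ and $D^{6/5}\le(N')^{5/4}$. Finally, (iv)
holds because $b$ divides $b'$ and $S+D\le bN^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a large odd $N_1$ and put $N_{j+1}=N_j'$. Attach the subscript $j$ to the
quantities belonging to $N_j$. Start with $(G_1,H_1)=(1,[N_1])$ and apply Proposition
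\ref{step} repeatedly. The $j$th application yields $\Pi_j$, the pair
$(G_{j+1},H_{j+1})$, and a list of polynomials, which we call the $j$th stage. Let
$c_1,c_2,\dots$ be the polynomials of all the stages, in order.

If $c_n$ belongs to stage $j$, then
\[
n\le2N_j,\qquad\alpha_n\ge(\log N_j)^3,\qquad
\frac{\bigl|\log|a_n|\bigr|}{\alpha_n}=\frac{400}{\log N_j}.
\]
Since $|a_n|\ge e^{-\alpha_n}$, the bound on $d_n$ shows that
$r_n\le\exp(1-\alpha_n^{1/5})$. Hence $\gamma_n=O(1/\log N_j)=O(1/\log n)$, and (i) is
proved.

For $|z|\le1$ and $c_n$ in stage $j$ we have $|c_n|\le2\exp(-(\log N_j)^2)$. If $N_1$ is
large, the sum of these bounds over all $n$ is at most $1/10$. By \eqref{wed} the
products $M(c_1)\cdots M(c_n)$ are bounded on the closed disc, and $|Q_n-1|\le1/2$
there. Also
\[
\begin{pmatrix}P_{n+1}-P_n\\ Q_{n+1}-Q_n\end{pmatrix}
=M(c_1)\cdots M(c_n)\begin{pmatrix}c_{n+1}\\0\end{pmatrix}.
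\]
So $P_n$ and $Q_n$ converge uniformly to functions $P$ and $Q$ with $|Q|\ge1/2$, and
the continued fraction converges uniformly to $f=P/Q$.

It remains to continue $f$. Let $\mathcal P_j$ be the product of the matrices
$M(c_n)$ over the first $j-1$ stages, with $\mathcal P_1=I$, and put
$\mathbf f_j=\mathcal P_j(G_j,H_j)^{\sf T}$. Proposition \ref{step}(i) gives
\begin{equation}\label{telescope}
\mathbf f_{j+1}=\mathbf f_j+\Pi_j\,\mathcal P_j\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
The vector $\mathbf f_1$ is polynomial, so every $\mathbf f_j$ is rational.

Fix $R\ge1$. For $|z|\le R$ we have $1+|c_n|\le(3R)^{\alpha_n}$. By Proposition
\ref{step}(iv) the degrees in the first $j-1$ stages add up to at most
$N_j^{3/2+o(1)}$. Hence $\|\mathcal P_j\|\le\exp(N_j^{3/2+o(1)})$ for $|z|\le R$, as
$j\to\infty$. On the other hand, $|\Pi_j|\le\exp(-N_j^{7/4})$ outside the disc
$|z-\rho_j|<2\eps_j\rho_j$, and these discs shrink to the point $1$. So on each compact
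subset of $\mathbb C\setminus\{1\}$, all but finitely many of the increments in
\eqref{telescope} are holomorphic, and they form a uniformly convergent series.
Thus $\mathbf f_j$ converges to a vector $\mathbf f$ that is meromorphic in
$\mathbb C\setminus\{1\}$.

In $\D$ we have $|G_j-1|\le1/2$ and
\[
\Bigl|\frac{H_j}{G_j}-1\Bigr|\le N_j\rho_j^{-b_j}+\exp(-N_j^{5/4})\to0 .
\]
Therefore $\mathbf f_j/G_j=\mathcal P_j(1,H_j/G_j)^{\sf T}$ tends to $(P,Q)^{\sf T}$. It
follows that the second entry of $\mathbf f$ does not vanish in $\D$, and that the
ratio of the two entries of $\mathbf f$ equals $f$ there. This ratio is the required
continuation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unstable}]
Use the example just constructed. The C-fraction is a Leighton fraction, so by
Theorem \ref{positive}(i) below its closed set of singular points is not empty.
This set does not change when finitely many numerators are removed. From stage
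$j$ on, all the exponents are multiples of $b_j$. The set is therefore invariant
under rotation through $2\pi/b_j$ for every $j$, and so it is the whole circle.
\end{proof}

\section{Conditions for a natural boundary}

The next theorem shows that in Theorem \ref{main} the point $1$ is really singular,
and that $O(1/\log n)$ cannot be improved to $o(1/\log n)$. Its proof does not use
Sections 2--4.

\begin{theorem}\label{positive}
A Leighton fraction converges in $\D$, apart from a discrete set, to a meromorphic
function $f$. Moreover:

(i) at least one point of the unit circle is singular;

(ii) if $\gamma_n=o(1/\log n)$, then every point of the unit circle is singular;

(iii) the same conclusion holds if $\alpha_n$ is nondecreasing.
\end{theorem}

Part (iii) is the case of Gonchar and Buslaev. We include it because it comes out
of the same argument.

\begin{proof}
Removing finitely many numerators changes $f$ by a linear fractional
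transformation with polynomial coefficients and nonzero determinant. This
preserves the singular points. Once (i) is known for the shortened fraction, its
value is not rational, so the transformation cannot produce the constant $\infty$.
We may therefore assume that $\gamma_n\le1/20$ for all $n$. Put
\[
t=\log|z|,\qquad s_n=\alpha_1+\cdots+\alpha_n,\qquad
\tau_m=6\sup_{k>m}\gamma_k,\qquad\beta_m=\min_{k>m}\alpha_k .
\]
Factoring $c_n$ gives
\begin{equation}\label{size}
\bigl|\log|c_n(z)|-\alpha_nt\bigr|\le4\gamma_n\alpha_n\qquad(|z|\ge1/2).
\end{equation}
Since $\gamma_k\alpha_k\ge1$, we have $|c_k|\le e^{-2}$ for $k>m$ on the circle $t=-\tau_m$,
and hence inside it. Worpitzky's theorem \cite{LW} says that a continued fraction
$\KK(c_k/1)$ with all $|c_k|\le1/4$ converges and has all its approximants in the
closed disc of radius $1/2$ about $0$. So the tail $f_m=1+\KK_{k>m}(c_k/1)$ is
holomorphic for $t<-\tau_m$, and
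\begin{equation}\label{worp}
|f_m-1|\le1/2\qquad(t\le-\tau_m).
\end{equation}
As $\tau_m\to0$ and $f_{m-1}=1+c_m/f_m$, the first assertion follows.

Suppose now that $f$ continues meromorphically to a neighborhood of a compact set
$B$, which will be either a disc about $0$ or a small neighborhood of a point of the
circle. Choose a polynomial $q\ne0$ such that $qf$ has no poles on $B$. Define
\[
R_0=qf,\qquad R_1=q,\qquad R_{k+1}=\frac{R_{k-1}-R_k}{c_k}.
\]
In $\D$ we have $R_{k+1}=R_k/f_k$. All the $R_k$ are holomorphic on $B$. For $|z|\le1/2$
this follows from \eqref{worp}, and elsewhere from $c_k\ne0$. By \eqref{worp} again,
for all $z_0\in\D$ outside a countable set there is $c>0$ with
\begin{equation}\label{lower}
|R_{n+1}(z_0)|\ge c\,2^{-n}\qquad\text{for all large }n .
\end{equation}

Outside the circle the $R_k$ are small. Put $\mu_k=\max(|R_k|,|R_{k+1}|)$. For
$t\ge\tau_m$ and $k>m$, \eqref{size} gives $|c_k|\ge e^{\alpha_k(t-\tau_m)}\ge1$. The
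recurrence then shows that
\[
|R_{k+1}|\le\frac{2\mu_{k-1}}{|c_k|},\qquad\mu_k\le2\mu_{k-1},\qquad
\mu_{k+1}\le\frac{4\mu_{k-1}}{\min(|c_k|,|c_{k+1}|)}.
\]
Consequently, for $n>m$,
\begin{equation}\label{outer}
|R_{n+1}|\le2^{n-m}\mu_m\,e^{-\kappa(t-\tau_m)}\qquad(t\ge\tau_m),
\end{equation}
where
\[
\kappa=\kappa(m,n)=\max\Bigl(\alpha_n,\
\sum_{1\le i\le(n-m)/2}\min(\alpha_{m+2i-1},\alpha_{m+2i})\Bigr).
\]
Note that
\begin{equation}\label{kappa}
\kappa\ge\beta_m(n-m-1)/2 .
\end{equation}

If no point is singular, we can take $B=\{|z|\le e^\sigma\}$ for some $\sigma>0$. Fix $m$
so large that $\tau_m\le\sigma/2$ and $\beta_m\sigma>4\log4$. By \eqref{outer}, \eqref{kappa}
and the maximum principle, $R_{n+1}=o(2^{-n})$ on $B$. This contradicts \eqref{lower}
and proves (i).

For (ii) and (iii), suppose that some point of the circle is not singular. After a
rotation we can take
\[
B=\{e^{t+i\varphi}:|t|\le\sigma,\ |\varphi|\le\sigma\},\qquad0<\sigma\le1/2 .
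\]
We claim that there is a sequence of pairs $m<n$, with $m\to\infty$, along which
\begin{equation}\label{pairs}
s_m+n+s_n\exp\Bigl(-\frac{\pi\sigma}{8\tau_m}\Bigr)=o(\kappa).
\end{equation}

In case (iii) we have $\kappa\ge(s_n-s_m)/4$. It is then enough to take $n$ so large
that $s_n\ge m(s_m+n)$.

In case (ii) we have $\tau_m\log m\to0$, so the exponential in \eqref{pairs} is at most
$m^{-5}$ for large $m$. It suffices to arrange that $s_m+n=o(\kappa)$ and
$s_n\le m^4\kappa$. Let $\bar\alpha(m)=\max_{k\le m}\alpha_k$.

Suppose first that $\bar\alpha(m^4)\ge m^2\bar\alpha(m)$ for infinitely many $m$. For these
$m$ choose $n\le m^4$ with $\alpha_n=\bar\alpha(m^4)$. Then $n>m$,
$\kappa\ge\alpha_n\ge ms_m$ and $s_n\le m^4\kappa$. Also $n=o(\kappa)$ by \eqref{kappa}.

In the contrary case, $\bar\alpha(m^4)/m^4\le\bar\alpha(m)/m$ for all large $m$. So
$\bar\alpha(m)=O(m)$ along a sequence $m=m_0^{4^i}$. For these $m$ take $n=m^4$. Then
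$s_m=O(m^2)$ and $s_n=O(m^8)$, while $\kappa/m^4\to\infty$ by \eqref{kappa}. The claim is
proved.

Along this sequence put $U=\log|R_{n+1}|$ and $\tau=\tau_m$. By \eqref{size},
$|c_k|\ge e^{-\alpha_k}$ on $B$. The recurrence therefore gives $\log\mu_k\le Cs_k$ on $B$
for all $k\ge1$, with a constant $C>0$. By \eqref{worp} and \eqref{outer},
\[
U\le Cs_m+n\qquad\text{on }B\cap\{|t|\ge\tau\}.
\]
In the thin rectangle $|t|\le\tau$, $|\varphi|\le\sigma$, the maximum principle gives
\[
U\le Cs_m+n+\sqrt2\,Cs_n\cos\Bigl(\frac{\pi t}{4\tau}\Bigr)
\frac{\cosh(\pi\varphi/(4\tau))}{\cosh(\pi\sigma/(4\tau))},
\]
since the right side is harmonic and dominates $U$ on the boundary. By
\eqref{pairs}, we conclude that $U\le o(\kappa)$ on the fixed set
$B'=B\cap\{|\varphi|\le\sigma/2\}$.

On the side $t=\sigma$ of $B'$, \eqref{outer} gives $U\le o(\kappa)-\kappa\sigma/2$. Fix an
interior point $z_0\in\D$ of $B'$ at which \eqref{lower} holds. That side has positive
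harmonic measure at $z_0$, so $U(z_0)\le-c'\kappa$ for some $c'>0$ and all large $m$ in
the sequence. But \eqref{lower} gives $U(z_0)\ge-O(n)$, and $n=o(\kappa)$. This
contradiction proves (ii) and (iii).
\end{proof}

\subsection{Related work}

Special cases of Leighton's conjecture go back to Scott and Wall \cite{SW} and
Thron \cite{T}. Singh and Thron \cite{ST} and Callas and Thron \cite{CT} estimated
the number of singular points on the circle for certain classes of C-fractions.
Theorem \ref{positive}(i) is a statement of that kind, and we claim no novelty for
it in the case of C-fractions.

The closest work is that of Gonchar \cite{G} and Buslaev \cite{B16,B18}. Their
results assert that a natural boundary exists, and we know of no earlier example
in which it is absent. The abstract of \cite{B18} announces the extension of
Theorem \ref{gonchar} to polynomials with a limit distribution of zeros and with
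degrees tending to infinity, and lists no further hypotheses. We were unable to
consult the full text, and we do not suggest that it contains an error. Theorem
\ref{main} shows that any such extension needs an additional hypothesis, such as
Gonchar's monotonicity. This is so even when the limit distribution is the unit
mass at $0$.

Our tools are classical. The repeated division in Proposition \ref{stable} is the
Euler--Viscovatov algorithm (see \cite{S}), with division by a monomial replaced by
Weierstrass preparation. The duality in Proposition \ref{runge} is that of the
usual functional-analytic proof of Runge's theorem. The estimates in thin strips
are of Phragm\'en--Lindel\"of type. We do not claim that the elementary identity
\eqref{block} is new.

\section{Conclusion}

For polynomial numerators, Leighton's hypotheses guarantee one singular point on
the unit circle and no more. They guarantee a natural boundary when they hold at
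the rate $o(1/\log n)$, and they do not at the rate $O(1/\log n)$.

The original conjecture, for exact monomials, is not decided by these results. Our
construction spends every lower coefficient of every numerator on absorbing the
error in Proposition \ref{runge}, and a C-fraction has no such coefficients to
spend. The example does limit the ways in which that conjecture could be proved.
No argument can succeed if it remains valid when the numerators are perturbed by
polynomials of lower degree and of size $\exp(-\alpha_n^{6/5})$. How small can such
perturbations be made while the natural boundary still disappears? And which
closed subsets of the circle, besides single points and the whole circle, are the
singular sets of Leighton fractions?

\end{document}
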